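# A short proof that 3-manifolds with homology of exponent 2 or 3 have irreducible SL(2,ℂ) representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Sivek and Zentner classified the closed orientable 3-manifolds whose first homology is killed by 2 or by 3 and whose fundamental group has no irreducible SL(2,ℂ) representation. We give a short proof that treats both primes together and needs no instanton homology for rational homology spheres beyond the standard framed theory. We use the two longitudes of an incompressible torus as coordinates on its SU(2) characters. The required representation then comes from the fact that a game of Hex on a rectangle has a winner.

## 1. Introduction

All 3-manifolds are connected and oriented, and homology has integer coefficients. Call a closed 3-manifold *standard* if it is $\#^r\mathbb{RP}^3$ for some $r\ge0$ or $\pm L(3,1)$. Call it *SU(2)-abelian* if every SU(2) representation of its fundamental group has abelian image.

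**Theorem 1.** *Let $Y$ be a closed 3-manifold with $pH_1(Y)=0$, where $p\in\{2,3\}$. If $Y$ is not standard, then $\pi_1Y$ has an irreducible representation in $\mathrm{SL}(2,\mathbb C)$.*

Orientability is no restriction, since closed non-orientable 3-manifolds have infinite first homology.

**Previous results.** Zentner [Z] proved the case $H_1(Y)=0$. Lidman, Pinzón-Caicedo and Zentner [LPZ] showed that toroidal homology spheres are not SU(2)-abelian. The remaining cases of Theorem 1 are the main theorems of Ghosh, Sivek and Zentner [GSZ, Theorems 1.2 and 1.3]. Their sequel [GSZ2] builds on these to treat $H_1(Y)=\mathbb Z/4$. I know of no other proof of Theorem 1.

**What is new.** As in [GSZ], geometrization and a theorem of Rong reduce the problem to a toroidal manifold $M_1\cup_TM_2$. We replace the analysis of that case, which occupies most of [GSZ], by a short proof of the following statement. Here $\lambda_k$ is the rational longitude of $M_k$, and $M_j(\lambda_k)$ denotes Dehn filling.

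**Theorem 2.** *Let $Y=M_1\cup_TM_2$ be closed and irreducible, with $T$ an incompressible torus. Suppose that either*

1. *$H_1(Y)$ has order $1$ or $3$; or*
2. *$2H_1(Y)=0$, and for $\{j,k\}=\{1,2\}$, the filling $M_j(\lambda_k)$ is some $\#^r\mathbb{RP}^3$ whenever $\lambda_k$ is nullhomologous in $M_k$.*

*Then $Y$ is not SU(2)-abelian.*

Three ideas make the proof short.

- A point-symmetry argument gives a constraint on boundary characters that holds even when the longitudinal filling is reducible (Proposition 3(a)).
- This constraint and a degree argument exclude non-separating spheres from that filling (Lemma 5). This replaces the surgery exact triangle and the Dehn surgery theorems used in [GSZ].
- In the coordinates given by $\lambda_1$ and $\lambda_2$, every case becomes a crossing problem in a single rectangle (§5).

We do not need the irreducible instanton homology and exact triangle of [GSZ, §2 and Appendix], the maps onto the twisted $I$-bundle over the Klein bottle, or the normal forms for gluing maps. Nor do we need the theorems of Gordon–Luecke, Boyer–Zhang, Baker–Buck–Lecuona, Hom–Lidman, Heusener–Porti–Suárez and Boyer–Nicas quoted there, or the classification of SU(2)-abelian Seifert spaces. The homology sphere case is reproved rather than assumed. For $H_1(Y)=\mathbb Z/3$, the SU(2) conclusion of Theorem 2 appears to be new.

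## 2. Notation and quoted results

### Boundary characters

Regard SU(2) as the unit quaternions, with $U(1)\subset\mathbb C$. For a torus $T$, put $V=H^1(T;\mathbb R)$ and $\Lambda=H^1(T;\mathbb Z)$. Each $v\in V$ defines a character
$$\chi_v:\pi_1T\to U(1),\qquad \chi_v(\gamma)=e^{\pi i\,v(\gamma)}.$$
Write $\sigma_P(v)=2P-v$ for the point reflection in $P$. Let $\Gamma$ be the group generated by the $\sigma_P$ with $P\in\Lambda$. The pillowcase $V/\Gamma$ is the space of conjugacy classes of representations $\pi_1T\to \mathrm{SU}(2)$.

A *piece* is a compact irreducible 3-manifold $M$ with $b_1(M)=1$ whose boundary is an incompressible torus $T$. We use the following notation.

- $A$ is the torsion subgroup of $H_1(M)$, and $\varphi:H_1(M)\to\mathbb Z$ is a surjection.
- $\lambda\in H_1(T)$ is the rational longitude and $o$ is its order in $H_1(M)$. Thus $o\lambda$ generates the kernel of $H_1(T)\to H_1(M)$. By duality, $\varphi(\gamma)=\pm o\,(\gamma\cdot\lambda)$ for $\gamma\in H_1(T)$.
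- $x(v)=v(\lambda)$, and $e$ is a generator of $\Lambda\cap\{x=0\}$.

Call $M$ *good* if $o=1$ and $2A=0$. In that case fix $\mu\in\pi_1T$ with $\varphi(\mu)=1$, so that $H_1(M)=\mathbb Z\mu\oplus A$.

Let $E\subset V$ be the set of $v$ for which $\chi_v$ extends to a representation $\pi_1M\to\mathrm{SU}(2)$. Let $K\subset E$ be the set of $v$ for which some extension lies in the closure of the non-abelian representations. Both sets are $\Gamma$-invariant, and both are closed by compactness. A character of $H_1(T)$ extends to $H_1(M)\to U(1)$ exactly when it kills $o\lambda$. Hence
$$E=K\cup\{ox\in2\mathbb Z\}. \tag{1}$$

If $\chi_v$ extends to a $\{\pm1\}$-valued character of $M$, then multiplying representations by that character shows that $E$ and $K$ are invariant under translation by $v$. The character $(-1)^\varphi$ gives
$$E+e=E\quad\text{and}\quad K+e=K\qquad\text{if } o=1. \tag{2}$$

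### Quoted results

A pair $(W,w)$ is *admissible* if $W$ is a closed 3-manifold and $w$ is a closed curve meeting some closed oriented surface algebraically once. Let $I^w(W)$ be the instanton homology, over $\mathbb C$, of the SO(3) bundle with $w_2$ dual to $w$. The following results are all used in [GSZ] as well.

**(Q1) Geometrization** (Perelman). The Poincaré conjecture holds. A closed irreducible 3-manifold with no incompressible torus is hyperbolic or has a Seifert fibration over $S^2$ with at most three singular fibres. In the hyperbolic case the holonomy lifts to an irreducible SL(2,ℂ) representation [CS, Proposition 3.1.1].

**(Q2) Rong** [R, Theorem 3.9]. In an infinite sequence $Y_1\to Y_2\to\cdots$ of degree-one maps of closed 3-manifolds, all but finitely many maps are homotopy equivalences.

**(Q3) Non-vanishing** (Kronheimer–Mrowka [KM2, Theorem 7.21]). If $(W,w)$ is admissible and $W$ is irreducible, then $I^w(W)\ne0$.

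**(Q4) Framed instanton homology** (Scaduto [S]). The groups $I^\#(W,w)$ have the following properties.

- For admissible pairs, $I^\#(W,w)=0$ if and only if $I^w(W)=0$. This is [S, Theorem 1.3], with the nilpotence of $u^2-64$ [F].
- $I^\#$ takes connected sums to tensor products ([S, §7.7]; it is stated with bundles in [DIS, Theorem 8.21]).
- For a rational homology sphere $Z$, the Euler characteristic of $I^\#(Z,w)$ is $|H_1(Z)|$ [S, Corollary 1.4].

Suppose $b_1(W)=1$ and $W$ has no $S^1\times S^2$ summand. Then $W$ is the connected sum of an irreducible manifold and a rational homology sphere. So (Q3) and (Q4) give $I^w(W)\neq0$ for every admissible $w$, as observed in [GSZ, §9.1].

**(Q5) Holonomy perturbations** (Zentner [Z, Theorem 4.2]; for invariance of Floer homology see [LPZ, §4] or [SZ, §4]). Let $W=X\cup([0,1]\times T)\cup M$, with $w\subset X$ and $(W,w)$ admissible. Let $\psi_t$, $0\le t\le1$, be a smooth $\Gamma$-equivariant area-preserving isotopy of $V$ with $\psi_0=\mathrm{id}$, and let $\varepsilon>0$.

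Then there is a path $\mathrm{CS}_t$ of holonomy perturbations of the Chern–Simons functional, starting at the unperturbed one, with the following property. Every critical point of $\mathrm{CS}_t$ is flat on $X$ and on $M$. If its holonomy on $\partial X$ is $\chi_v$, then its holonomy on $\partial M$ is conjugate to some $\chi_{v'}$ with $|v'-\psi_t(v)|<\varepsilon$. (Holonomies are taken in SU(2), using a lift of the bundle away from $w$.) Moreover, if no $\mathrm{CS}_t$ has a reducible critical point and $\mathrm{CS}_1$ has no critical point, then $I^w(W)=0$.

## 3. Two barriers

This is the only section that uses gauge theory.

**Proposition 3.** *Let $M$ be a piece.*

*(a) Let $P\in V$ have $x(P)=\frac12$. There is no path $\gamma$ in $\{0<x<1\}$ from $P$ to $P+e$ such that both $\gamma$ and $\sigma_P\gamma$ miss $E$.*

*(b) Suppose $o=1$ and $M(\lambda)$ has no $S^1\times S^2$ summand. Let $P\in\Lambda$ have $x(P)=1$. There is no path $\gamma$ in $\{0<x<2\}$ from $P$ to $P+e$ that misses $E$.*

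Part (b) is Zentner's argument [Z, §7], which develops [KM1]. Part (a) combines two earlier ideas. Attaching a Seifert piece to force irreducibility appears in [LPZ]. Curves that bisect the area of the pillowcase are used with instanton knot homology in [SZ, GSZ2]. Here we use the longitudinal slope, and the point symmetry makes the area condition automatic.

*Proof.* Suppose $\gamma$ exists. Put $h=x(P)$, and let $\Sigma$ be the strip $\{0<x<2h\}$, with midline $\ell=\{x=h\}$. Let $D$ be the group generated by $\sigma_P$ and $\sigma_{P+e}$, or equivalently by $\sigma_P$ and translation by $2e$. The open set
$$U=\Sigma\setminus(E\cup\sigma_PE)$$
is $D$-invariant and contains $\gamma$. (In (b), $\sigma_PE=E$.)

*Step 1: move $\ell$ into $U$.* The quotient $\Sigma/D$ is an open disc with two cone points, joined by the arc $\ell/D$. Because of $\gamma$, they are also joined by a smooth embedded arc in $U/D$, which we take to be straight near its ends. Any two such arcs in a disc are isotopic through such arcs. Lifting an isotopy gives a smooth family of embeddings $c_t:\mathbb R\to\Sigma$ with $c_0(\mathbb R)=\ell$, $c_1(\mathbb R)\subset U$, and
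$$c_t(-s)=\sigma_Pc_t(s),\qquad c_t(2-s)=\sigma_{P+e}c_t(s).$$

Let $\omega$ be the area form. The function $\omega(\partial_tc_t,\partial_sc_t)$ is odd about both $s=0$ and $s=1$. Therefore
$$H_t(c_t(s))=\int_0^s\omega(\partial_tc_t,\partial_sc_t)\,ds$$
defines a $D$-invariant function on $c_t(\mathbb R)$. Extend it, smoothly in $t$, to a compactly supported function on the cylinder $\Sigma/2\mathbb Ze$, and average over $\sigma_P$. Define $\xi_t$ by $\omega(\xi_t,\cdot)=dH_t$. Along the curve, $\omega(\xi_t-\partial_tc_t,\partial_sc_t)=0$. Hence the flow $\psi_t$ of $\xi_t$ carries $\ell$ to $c_t(\mathbb R)$. This flow is $D$-equivariant, preserves area, and is the identity near $\partial\Sigma$.

Distinct $\Gamma$-translates of $\Sigma$ are disjoint, and the stabilizer of $\Sigma$ in $\Gamma$ lies in $D$. So $\psi_t$ extends to a $\Gamma$-equivariant area-preserving isotopy of $V$. The closed periodic sets $\psi_1(\Gamma\ell)$ and $E$ are disjoint, and so are a positive distance apart.

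*Step 2: close up $M$.* We choose $W=X\cup M$ and $w\subset X$ so that $I^w(W)\ne0$ and every flat connection on $X$ has boundary holonomy in $\Gamma\ell$.

In (a), let $X=F\times S^1$, where $F$ is a once-punctured torus, and glue the $S^1$ factor to $\lambda$. Choose curves $\alpha,\beta\subset F$ meeting once, and put $w=\beta\times\{\mathrm{pt}\}$. Then $w$ meets the torus $\alpha\times S^1$ once. The manifold $W$ is irreducible, being a union of irreducible manifolds along an incompressible torus. So $I^w(W)\neq0$ by (Q3). For a flat connection on $X$, the holonomies around $\alpha$ and $S^1$ anticommute. The holonomy of $\lambda$ is therefore traceless, so the boundary holonomy lies in $\{x\in\frac12+\mathbb Z\}=\Gamma\ell$.

In (b), let $W=M(\lambda)$, with $X$ the filling solid torus and $w$ its core. Then $I^w(W)\ne0$ by (Q3) and (Q4). A flat connection on $X$ has holonomy $-1$ around $\lambda$, so its boundary holonomy lies in $\{x\in1+2\mathbb Z\}=\Gamma\ell$.

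*Step 3.* Apply (Q5) with $\varepsilon$ small. No $\mathrm{CS}_t$ has a reducible critical point. In (a) this is because every flat connection on $X$ is irreducible. In (b) it is because $\psi_t(\Gamma\ell)$ stays away from the lines $x\in2\mathbb Z$, which contain the boundary values of all abelian representations of $M$. By Step 1, $\mathrm{CS}_1$ has no critical point. Thus $I^w(W)=0$, a contradiction. ∎

## 4. Pieces with an SU(2)-abelian filling

The first lemma is a standard linearization argument.

**Lemma 4.** *Let $M$ be a good piece and $\rho:\pi_1M\to\mathrm{SU}(2)$ an abelian representation. Suppose that either (a) $\rho(\mu)^6=1$, or (b) $M(\lambda)$ has an $S^1\times S^2$ summand. Then $\rho$ is not a limit of non-abelian representations.*

*Proof.* Suppose $\rho_n\to\rho$ with each $\rho_n$ non-abelian. After conjugating and passing to a subsequence, we may assume $\rho_n(\mu)\in U(1)$. Since $\rho(A)\subset\{\pm1\}$, the limit takes values in $U(1)$, and $\rho(g)^2=z^{\varphi(g)}$ with $z=\rho(\mu)^2$.

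Write $\rho_n=a_n+b_n\mathbf j$ with $a_n,b_n$ complex-valued. Then
$$b_n(gg')=a_n(g)b_n(g')+b_n(g)\overline{a_n(g')}.$$
Divide $b_n$ by its largest modulus on a fixed finite generating set, which is nonzero because $\rho_n$ is non-abelian. A subsequence converges pointwise to some $b\neq0$. The function $u=\rho b$ satisfies
$$u(gg')=u(g)+z^{\varphi(g)}u(g'),\qquad u(\mu)=0,\qquad u\ne0. \tag{3}$$
If $z=1$, then $u$ is a nonzero homomorphism $\mathbb Z\mu\oplus A\to\mathbb C$ killing $\mu$, which is impossible. So $z\neq1$.

(a) Here $z$ is a primitive cube root of unity. The equations in (3) are linear over $\mathbb Z[z]$ in the values of $u$ on generators. So they have a solution in $\mathbb Z[z]$ that is not divisible by $1-z$. Reducing modulo $1-z$ gives a nonzero homomorphism $\mathbb Z\mu\oplus A\to\mathbb Z/3$ killing $\mu$. This contradicts $2A=0$.

(b) Write $M(\lambda)=(S^1\times S^2)\#Z$, so that $H_1(Z)=A$. By (3), $\pi_1M$ acts on $\mathbb C$ by $g\cdot\zeta=z^{\varphi(g)}\zeta+u(g)$. The element $\lambda$ acts by a translation commuting with the nontrivial rotation $\mu$, so it acts trivially. The action therefore descends to $\mathbb Z*\pi_1Z$. The factor $\pi_1Z$ acts by translations, hence trivially, since $H_1(Z)$ is finite. So the action factors through $\varphi$ and is generated by $\mu$, which fixes $0$. Thus $u=0$, a contradiction. ∎

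For the rest of this section, $M$ is a piece and $\nu\neq\pm\lambda$ is a slope such that **$M(\nu)$ is SU(2)-abelian**. Put $\Delta=|\lambda\cdot\nu|$ and $y(v)=v(\nu)$. We use $(x,y)$ as coordinates on $V$, with $e=(0,\Delta)$.

**Lemma 5.** *If $M$ is good, then $M(\lambda)$ has no $S^1\times S^2$ summand.*

*Proof.* Suppose $M(\lambda)=(S^1\times S^2)\#Z$, with fundamental group $\langle s\rangle*\pi_1Z$. By Lemma 4(b), every point of $K$ comes from a non-abelian representation. We show that $K$ misses the following lines.

*The lines $y\in\Delta\mathbb Z$.* Representations that kill $\nu$ are abelian, so $K$ misses $y=0$. Now apply (2).

*The line $x=1$.* The non-separating sphere meets the core of the filling algebraically once. This gives a planar surface in $M$ with an odd number of boundary curves, all parallel to $\lambda$. Their product is trivial, so no representation sends $\lambda$ to $-1$.

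*The line $x=0$.* Let $\rho$ be a representation of $\langle s\rangle*\pi_1Z$. We use the degree argument of Gerstenhaber and Rothaus [GR]. For $q\in\mathrm{SU}(2)$, let $\rho_q$ agree with $\rho$ on $\pi_1Z$ and send $s$ to $q$. The exponent sum of $s$ in $\mu$ is $\pm1$. So the map $q\mapsto\rho_q(\mu)$ is homotopic to $q\mapsto q^{\pm1}$, and is therefore onto. Choose $q$ with $\rho_q(\mu)=1$. Then $\rho_q$ kills $\pi_1T$, and in particular $\nu$, so it is abelian. Hence $\rho|_{\pi_1Z}$ factors through $A$ and takes values in $\{\pm1\}$. So $\rho$ is abelian.

Now let $P=(\frac12,0)$, and consider the polygonal path $\gamma$ and its reflection:
$$\gamma:\ (\tfrac12,0)\to(\delta,0)\to(\delta,\Delta)\to(\tfrac12,\Delta),$$
$$\sigma_P\gamma:\ (\tfrac12,0)\to(1-\delta,0)\to(1-\delta,-\Delta)\to(\tfrac12,-\Delta).$$
For small $\delta>0$ both miss the closed set $K$, and hence miss $E$ by (1). This contradicts Proposition 3(a). ∎

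For $n\in\mathbb Z$, define the *gap*
$$G_n=\{(x,n):0<x<2/o\}\setminus E.$$

**Lemma 6.** *(a) The gap $G_n$ is the whole open segment if $n$ is even, or if $o=1$ and $\Delta$ is odd.*

*(b) If $M(\nu)=\#^r\mathbb{RP}^3$, then every nonempty gap is connected.*

*Proof.* (a) For $n$ even, a point of $E$ on $y=n$ comes from a representation killing $\nu$. That representation is abelian, so $ox\in2\mathbb Z$. The second case follows from the first by (2).

(b) This is the deformation argument of [GSZ, Proposition 6.4]. By (a) we may take $n$ odd. A point $v\in E$ on $y=n$ comes from some $\rho$ with $\rho(\nu)=-1$. The induced SO(3) representation factors through $\pi_1M(\nu)=\mathbb Z/2*\cdots*\mathbb Z/2$, and sends each generator to the identity or to a half-turn.

Move the axes of these half-turns until they coincide. This deformation lifts to a path of SU(2) representations of $\pi_1M$ starting at $\rho$: lift it on generators, and note that each relator stays equal to $1$ by continuity. Likewise $\nu$ is sent to $-1$ throughout. The final representation has cyclic image.

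Restrict this path to $T$ and lift it from $V/\Gamma$ to $V$. It joins $v$, within $E\cap\{y=n\}$, to a point with $x\in(2/o)\mathbb Z$. So $v$ cannot lie between two points of $G_n$. ∎

Suppose now that $\Delta\le3$. The only units modulo $\Delta$ are $\pm1$, so we can orient $\lambda$ and $\nu$ to make $\lambda+\nu$ divisible by $\Delta$ in $H_1(T)$. Then
$$\Lambda=\{(x,y)\in\mathbb Z^2:\ x+y\equiv0 \pmod\Delta\}. \tag{4}$$

**Lemma 7.** *Let $M$ be good and $\Delta\le3$, with orientations as in (4). If $\Delta=2$, assume that $M(\nu)=\#^r\mathbb{RP}^3$. Then no path in $\{0<x<2\}\setminus E$ joins the line $y=0$ to the line $y=\min(\Delta,2)$.*

*Proof.* Suppose such a path exists, and let $C$ be the component of $\{0<x<2\}\setminus E$ containing it. For $0\le n\le\min(\Delta,2)$ the path meets $G_n$, and we claim that $(1,n)\in C$. This follows from Lemma 6(a) unless $\Delta=2$ and $n=1$. In that case $G_1$ is connected by Lemma 6(b) and symmetric about $(1,1)\in\Lambda$, so it contains $(1,1)$.

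In particular, $C$ contains the lattice point $P=(1,\Delta-1)$, so $\sigma_PC=C$. It also contains $(1,\Delta)$. We have already shown this for $\Delta\le2$, and for $\Delta=3$ this point is $\sigma_P(1,1)$.

By (2), translation by $e$ permutes the components. It takes $(1,0)\in C$ to $(1,\Delta)\in C$, so it preserves $C$. Thus $C$ contains both $P$ and $P+e$. This contradicts Proposition 3(b), which applies by Lemma 5. ∎

## 5. Proof of Theorem 2

Let $p=3$ under hypothesis 1 and $p=2$ under hypothesis 2. Subscripts indicate the side of $T$ to which an object belongs.

### Homology

Since $H_2(Y)=0$, there is an exact sequence
$$0\to H_1(T)\to H_1(M_1)\oplus H_1(M_2)\to H_1(Y)\to0. \tag{5}$$
Each $M_j$ has $b_1\geq1$, so both have $b_1=1$ and are pieces. The sequence also shows that $\Delta=|\lambda_1\cdot\lambda_2|$ is nonzero, and that $A_1\oplus A_2$ injects into $H_1(Y)$.

Put $N=o_1o_2\Delta$. The character $\exp(2\pi i\varphi_1/N)$ of $M_1$ has order $N$. It kills $o_2\lambda_2$, so it extends to a character of $Y$. Hence **$N$ divides $p$**.

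Under hypothesis 2, every $M_j$ with $o_j=1$ is good. Under hypothesis 1, some $A_j$ vanishes, and that $M_j$ is good. If moreover $N=3$, then the character above is injective on $H_1(Y)=\mathbb Z/3$ and kills $A_1$. So $A_1=0$, and likewise $A_2=0$. After renumbering, three cases remain. The last column will be used below.

| Case | $(o_1,o_2,\Delta)$ | Good pieces | Rectangle $R$ |
|---|---|---|---|
| I | $(1,1,1)$ | at least one | $[0,1]\times[0,1]$ |
| II | $(1,1,p)$ | both | $[0,2]\times[0,2]$ |
| III | $(2,1,1)$, with $p=2$ | $M_2$ | $[0,1]\times[0,2]$ |

### Disjointness

Suppose that $Y$ is SU(2)-abelian. A representation of $M_1$ killing $\lambda_2$ extends over $M_2$ by an abelian representation. So $M_1(\lambda_2)$ is SU(2)-abelian, and likewise $M_2(\lambda_1)$.

Use the coordinates $x=v(\lambda_1)$ and $y=v(\lambda_2)$, with orientations as in (4). Then §4 applies to $M_1$ with $\nu=\lambda_2$. It also applies to $M_2$ with $\nu=\lambda_1$ and the coordinates exchanged.

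We claim that
$$K_1\cap K_2=\varnothing. \tag{6}$$
A common point would give a representation $\rho$ of $\pi_1Y$ whose restriction to each $M_j$ is a limit of non-abelian representations. But $\rho$ is abelian, so $\rho(g)^p=1$ for all $g$. This contradicts Lemma 4(a) on a good piece.

### Crossing the rectangle

We use the following form of the Hex theorem [Ga].

> Let $B_1,B_2$ be disjoint closed subsets of the plane, and let $R$ be a rectangle. Then $R$ contains either a bottom-to-top path missing $B_1$ and the vertical sides, or a left-to-right path missing $B_2$ and the horizontal sides.

To see this, cover $R$ by a Hex board so fine that no cell meets both sets. Give each cell to a player $j$ such that the cell misses $B_j$. Take a winning path and push it slightly off the two relevant sides.

**Case I.** Here $\Lambda=\mathbb Z^2$. By (2), $K_1$ is invariant under translation by $(0,1)$, and $K_2$ under translation by $(1,0)$. So (6) implies that the closed sets $B_j=K_j+\mathbb Z^2$ are disjoint.

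By symmetry, assume that Hex gives a bottom-to-top path in $R$. By (1) it misses $E_1+\mathbb Z^2$. So do the open bottom and top sides of $R$, by Lemma 6(a). We obtain a path in $\{0<x<1\}$ from $P=(\frac12,0)$ to $(\frac12,1)$ missing $E_1+\mathbb Z^2$. That set is $\sigma_P$-invariant, so this contradicts Proposition 3(a).

**Case II.** Take $B_j=K_j$. By (1), a bottom-to-top path contradicts Lemma 7 for $M_1$, and a left-to-right path contradicts Lemma 7 for $M_2$.

**Case III.** Again take $B_j=K_j$. A left-to-right path contradicts Lemma 7 for $M_2$. So there is a bottom-to-top path in $\{0<x<1\}$, and it misses $E_1$ by (1).

The character $\chi_{(1,0)}$ kills $2\lambda_1$ and $\lambda_2$, so it extends over $Y$. The extension takes values in $\{\pm1\}$, because $2H_1(Y)=0$. Hence $E_1$ is invariant under translation by $(1,0)$. Since $\Lambda=\mathbb Z^2$, it is therefore invariant under the reflections in $(\frac12,0)$ and $(\frac12,1)$.

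Our path meets the gaps $G_0$ and $G_1$ of $M_1$. They are connected by hypothesis 2 and Lemma 6(b), so by symmetry they contain $(\frac12,0)$ and $(\frac12,1)$ respectively. These two points are thus joined in $\{0<x<1\}\setminus E_1$. This contradicts Proposition 3(a) with $P=(\frac12,0)$. ∎

## 6. Proof of Theorem 1

Fix $p$ and suppose there is a counterexample. A degree-one map $Y\to Y'$ is surjective on $\pi_1$. So if $Y$ is a counterexample, then $Y'$ is either standard or a counterexample. By (Q2), we can choose a counterexample $Y$ with the following property:

$(*)$ *If a degree-one map $Y\to Y'$ is not injective on $\pi_1$, then $Y'$ is standard.*

The group $\mathbb Z/3*\mathbb Z/3$ has a non-abelian SU(2) representation. Such a representation is irreducible, so this group is not a quotient of $\pi_1Y$.

**$Y$ is irreducible.** Otherwise, since $b_1(Y)=0$, it is a nontrivial connected sum. Both summands are standard by $(*)$ and the Poincaré conjecture. If $p=2$, then $Y$ is standard. If $p=3$, then $\pi_1Y=\mathbb Z/3*\mathbb Z/3$. Both are impossible.

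**$Y$ is toroidal.** It is not hyperbolic, and lens spaces with $pH_1=0$ are standard. By (Q1), it remains to exclude Seifert spaces with
$$\pi_1Y=\langle c_1,c_2,c_3,h\mid h\text{ central},\ c_k^{a_k}h^{b_k}=1,\ c_1c_2c_3=1\rangle,$$
where $a_k\ge2$ and $\gcd(a_k,b_k)=1$. Put $\zeta_k=e^{\pi ib_k/a_k}\neq\pm1$, and set
$$\rho(h)=-1,\quad \rho(c_1)=\begin{pmatrix}\zeta_1&1\\0&\zeta_1^{-1}\end{pmatrix},\quad \rho(c_2)=\begin{pmatrix}\zeta_2&0\\t&\zeta_2^{-1}\end{pmatrix},\quad \rho(c_3)=\rho(c_1c_2)^{-1}.$$
Choose $t$ so that $\rho(c_3)$ has trace $\zeta_3+\zeta_3^{-1}$. Then $\rho(c_k)^{a_k}=(-1)^{b_k}$ for each $k$, so $\rho$ is a representation.

An invariant line would give a character $\theta$ of $H_1(Y)$ with $\theta(h)=-1$ and $\theta(c_1)\ne\pm1$. The first condition excludes $p=3$ and the second excludes $p=2$. So $\rho$ is irreducible, a contradiction.

**Theorem 2 applies.** Write $Y=M_1\cup_TM_2$ with $T$ incompressible; the torus separates because $b_1(Y)=0$. Suppose $\lambda_k$ is nullhomologous in $M_k$. Pinch $M_k$ onto a solid torus, sending a Seifert surface to a meridian disc and its complement to the remaining ball. This gives a degree-one map $Y\to M_j(\lambda_k)$ that kills the nontrivial element $\lambda_k\in\pi_1Y$. By $(*)$, $M_j(\lambda_k)$ is standard. For $p=2$, this is hypothesis 2 of Theorem 2.

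Now let $p=3$. The group $\pi_1Y$ surjects onto $H_1(M_1,T)*H_1(M_2,T)$, and both factors are killed by $3$. Since $\mathbb Z/3*\mathbb Z/3$ is not a quotient, one factor vanishes, say $H_1(M_2,T)=0$. Then $H_1(T)\to H_1(M_2)$ is onto. By duality $H^2(M_2)=0$, so $A_2=0$ and $H_1(M_2)=H_1(T)/\langle\lambda_2\rangle$. Now (5) gives
$$H_1(Y)\cong H_1(M_1(\lambda_2)).$$
Since $M_1(\lambda_2)$ is standard, this group has order $1$ or $3$. This is hypothesis 1.

In both cases Theorem 2 gives a non-abelian representation $\pi_1Y\to\mathrm{SU}(2)$, which is irreducible in SL(2,ℂ). This contradiction proves Theorem 1. ∎
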